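\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathcal{SL}(\phi)}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\hp}{\widehat{\phi}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Weights and compactness of localized operators]{The weights for which the Berezin transform detects compactness of localized operators on Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isralowitz proved a compactness criterion for sufficiently localized operators on Fock spaces whose weight $\phi$ has Levi form bounded above and below. We replace the upper bound by necessary and sufficient conditions. On $\C^n$, vanishing of the local averages of the Berezin transform implies compactness exactly when $e^{-2\phi}$ satisfies a uniform local integrability condition. On $\C$, Isralowitz's criterion holds exactly when $\Delta\phi$ has bounded mass on unit discs, and the pointwise Berezin criterion holds exactly when its mass on small discs stays uniformly below $2\pi$. Under the integrability condition we also remove the lower bound, and we obtain the optimal essential norm estimate.
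\end{abstract}

\maketitle

\section{Introduction}

For a plurisubharmonic $\phi\in C^2(\C^n)$ and $1\le p<\infty$, let $F^p_\phi$ consist of the entire functions $f$ with $fe^{-\phi}\in L^p(dv)$, where $dv$ is Lebesgue measure. The classical Fock spaces correspond to $\phi=\frac\alpha2|z|^2$. Let $K_z=K(\cdot,z)$ be the reproducing kernel of $F^2_\phi$ and put $k_z=K_z/\|K_z\|$, with $k_z=0$ if $K_z=0$. The Berezin transform of a bounded operator $A$ on $F^2_\phi$ is $\widetilde A(z)=\ip{Ak_z}{k_z}$. We call $A$ sufficiently localized, and write $A\in\SL$, if for some $\delta>0$
\[
[A]_\delta:=\sup_{z,w}\,(1+|z-w|)^{2n+\delta}|\ip{Ak_z}{k_w}|<\infty .
\]

Compactness criteria in terms of $\widetilde A$ go back to Axler and Zheng \cite{AZ}. On the classical Fock space, vanishing of $\widetilde A$ at infinity was shown to imply compactness by Bauer and Isralowitz \cite{BI} for the Toeplitz algebra, and by Xia and Zheng \cite{XZ} for the norm closure of $\SL$. Isralowitz \cite{I} then considered generalized Fock spaces, those for which
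\begin{equation}\label{two}
c\,\omega_0\le dd^c\phi\le C\omega_0,\qquad \omega_0=dd^c|z|^2,\quad c,C>0.
\end{equation}
His main theorem can be stated as follows.

\begin{theorem}[\cite{I}]\label{Isr}
Assume \eqref{two}. Suppose that
\begin{equation}\label{tube}
\lim_{|z|\to\infty}\ \sup_{w\in B(z,R)}|\ip{Ak_z}{k_w}|=0\qquad\text{for every }R>0 .
\end{equation}
If $A\in\SL$, then $A$ is compact on $F^p_\phi$ for $1<p<\infty$. If $A$ is in the $F^2_\phi$ operator norm closure of $\SL$, then $A$ is compact on $F^2_\phi$.
\end{theorem}

This was extended to weakly localized operators by Isralowitz, Mitkovski and Wick \cite{IMW}, and to $p\le1$ by Hu, Lv and Wick \cite{HLW}. Both papers keep \eqref{two}, and for non-Gaussian weights both test $A$ off the diagonal. The first open problem in \cite{I} asks whether $\widetilde A\to0$ is enough. For Bergman spaces without translation operators, results of that kind are due to Wang and Xia \cite{WX} and to Li and Wang \cite{LW}. The latter also give a radial weight on the disc for which the criterion fails for a product of two Toeplitz operators.

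Our aim is to find what such criteria actually require of $\phi$. The lower bound
\begin{equation}\label{low}
dd^c\phi\ge c\,\omega_0
\end{equation}
alone ensures that $\SL$ contains all Toeplitz operators with bounded symbols and that compact operators satisfy \eqref{tube} (Proposition \ref{Toep}). The issue is therefore the upper bound. Let $\hp(z)$ be the mean of $\phi$ over $B(z,1)$, put $D=\hp-\phi\ge0$, and consider the condition
\begin{equation}\tag{$I_q$}
\sup_{z}\int_{B(z,1)}e^{qD}\,dv<\infty .
\end{equation}
If $dd^c\phi\le C\omega_0$, then $D$ is bounded and $(I_q)$ holds for all $q$. We measure the Berezin transform at infinity by
\[
\beta(A)=\limsup_{|z|\to\infty}\frac1{v(B(z,1))}\int_{B(z,1)}|\widetilde A|\,dv .
\]
Thus \eqref{tube} implies $\widetilde A\to0$, which implies $\beta(A)=0$. Our main results are the next two theorems.

\begin{theorem}\label{Main}
If $\phi$ satisfies \eqref{low}, then the following are equivalent.
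\begin{itemize}
\item[a)] Every $A$ in the norm closure of $\SL$ with $\beta(A)=0$ is compact on $F^2_\phi$.
\item[b)] Every positive $A\in\SL$ with $\beta(A)=0$ is compact on $F^2_\phi$.
\item[c)] $\phi$ satisfies $(I_2)$.
\item[d)] $F^2_\phi=F^2_\psi$ as sets, for some $\psi\in C^2$ satisfying \eqref{two}.
\end{itemize}
\end{theorem}

In the plane we also determine the exact range of both pointwise criteria, and the two ranges differ.

\begin{theorem}\label{Plane}
Let $n=1$ and let $\phi$ satisfy \eqref{low}.
\begin{itemize}
\item[a)] Every $A\in\SL$ satisfying \eqref{tube} is compact on $F^2_\phi$ if and only if
\begin{equation}\label{mass}
\sup_z\int_{B(z,1)}\Delta\phi\,dv<\infty .
\end{equation}
\item[b)] Every $A\in\SL$ with $\widetilde A\to0$ is compact on $F^2_\phi$ if and only if
\begin{equation}\label{flux}
\sup_z\int_{B(z,r)}\Delta\phi\,dv<2\pi\quad\text{for some }r>0 .
\end{equation}
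Moreover, \eqref{flux} is equivalent to $(I_2)$.
\end{itemize}
In both parts $\SL$ may be replaced by its norm closure.
\end{theorem}

For example, let $\Delta\phi=1+\sum_{j\ge1}\rho_j$, where $\rho_j\ge0$ is smooth, is supported in $B(3j,1/j)$ and has integral $M$. Then \eqref{tube} characterizes compactness in $\SL$ for every $M$, while the Berezin transform does so exactly when $M<2\pi$.

These theorems suggest that $(I_2)$ should be necessary for the pointwise Berezin criterion in every dimension. That is false.

\begin{proposition}\label{Theta}
For each $n\ge2$ there is a smooth $\phi$ satisfying \eqref{low} but not $(I_2)$ such that every $A$ in the norm closure of $\SL$ with $\widetilde A\to0$ is compact on $F^2_\phi$.
\end{proposition}

Finally, sufficiency does not need \eqref{low}, and it has a sharp quantitative form. Write $\|A\|_\Q$ for the essential norm. An operator $A\in\SL$ acts on $F^p_\phi$ through its integral formula
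\begin{equation}\label{int}
Af(z)=\int f(w)\ip{AK_w}{K_z}e^{-2\phi(w)}\,dv(w).
\end{equation}

\begin{theorem}\label{Ess}
Let $\phi\in C^2$ be any plurisubharmonic function satisfying $(I_q)$, where $q=\max\{2,p\}$ and $1\le p<\infty$. Let $\delta>0$ and $0<\sigma\le\frac12$. If $[A]_\delta\le1$ and $\beta(A)\le\sigma$, then $A$ is bounded on $F^p_\phi$ and
\begin{equation}\label{rate}
\|A\|_\Q\le C(\phi,p,\delta)\,\big(\log(1/\sigma)\big)^{-\delta/2}.
\end{equation}
Statement a) of Theorem \ref{Main} also holds. If $p=2$ and $\phi$ satisfies \eqref{low}, then for each $\sigma$ some such $A$ attains \eqref{rate} up to a factor independent of $\sigma$.
\end{theorem}

This contains Theorem \ref{Isr} and answers the question from \cite{I} mentioned above. Most of the work, however, lies in the converse statements.

Section \ref{S2} collects preliminary results. Sections \ref{S3}, \ref{S4} and \ref{S5} prove Theorem \ref{Main}, Theorem \ref{Plane} and Proposition \ref{Theta}. Section \ref{S6} proves Theorem \ref{Ess}, and Section \ref{S7} lists what remains open. The symbols $\lesssim$ and $\approx$ denote inequalities up to constants, and $(f\otimes g)h=\ip hg f$.

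\section{Preliminary results}\label{S2}

We use the theorems of H\"ormander (see \cite[Chapter VIII]{Dem}) and of Ohsawa and Takegoshi \cite{OT} in the following forms.

\begin{theorem}\label{HOT}
a) Let $\Phi=\Phi_0+\Phi_1$ on $\C^n$, where $\Phi_0\in C^2$ has positive definite complex Hessian $\mathcal H$ and $\Phi_1$ is plurisubharmonic. If $\eta$ is a $\db$-closed $(0,1)$-form with $\int|\eta|_{\mathcal H}^2e^{-\Phi}dv<\infty$, then $\db u=\eta$ has a solution with $\int|u|^2e^{-\Phi}dv\le\int|\eta|^2_{\mathcal H}e^{-\Phi}dv$.

b) Let $\Phi$ be plurisubharmonic on a ball $B$ and let $\Lambda$ be a point or a complex line. Every holomorphic $f$ on $B\cap\Lambda$ has a holomorphic extension $F$ with $\int_B|F|^2e^{-\Phi}\le C\int_{B\cap\Lambda}|f|^2e^{-\Phi}$, where $C$ depends only on $n$ and the radius.
\end{theorem}

By Green's formula $D=G*\Delta\phi$, where $G$ is integrable, positive on $B(0,1)$ and zero elsewhere. When $n=1$ we have $2\pi G\le\log^+(1/|z|)$. Hence, in any dimension, \eqref{mass} is equivalent to $\sup_z\int_{B(z,1)}D\,dv<\infty$. In particular it follows from $(I_q)$. Also, \eqref{mass} implies that $\psi=\hp$ satisfies
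\begin{equation}\label{psi}
0\le dd^c\psi\le\alpha\,\omega_0\quad\text{for some }\alpha>0 .
\end{equation}
For holomorphic $f$ and any $\psi$ as in \eqref{psi} we have
\begin{equation}\label{mean}
|fe^{-\hp}|^p(z)\lesssim\int_{B(z,1)}|fe^{-\phi}|^pdv,\qquad
|fe^{-\psi}|^p(z)\lesssim\int_{B(z,1)}|fe^{-\psi}|^pdv .
\end{equation}
The first bound follows from subharmonicity of $\log|f|$ and Jensen's inequality, and the second from subharmonicity of $\log|f|-\psi+\alpha|\cdot-z|^2$. So $K(z,z)\lesssim e^{2\hp(z)}$, and by Fubini's theorem
\begin{equation}\label{same}
(I_p)\quad\Longrightarrow\quad F^p_\phi=F^p_{\hp}\ \text{ with equivalent norms.}
\end{equation}

\begin{lemma}\label{Prop}
Let $\psi\in C^2$ satisfy \eqref{psi}. Let $F(z,w)$ be holomorphic in $(z,\overline w)$, and put $\kappa(z,w)=F(z,w)e^{-\psi(z)-\psi(w)}$.

a) The gradient of $z\mapsto\kappa(z,z)$ at $x$ is $O(\sup_{B(x,1)\times B(x,1)}|\kappa|)$.

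b) Suppose $|\kappa|\le1$ on $\C^n\times\C^n$ and $\limsup_{|z|\to\infty}|\kappa(z,z)|\le e^{-L}$ with $L>0$. If $R=\frac12\sqrt{L/\alpha}$, then
\[
\limsup_{|z|\to\infty}\ \sup_{|w-z|\le R}|\kappa(z,w)|\le e^{-L/4}.
\]
\end{lemma}

\begin{proof}
a) On the unit disc about $x$ in a complex line, write $\psi=U+\operatorname{Re}H$, with $H$ holomorphic and $U$ the logarithmic potential of a bounded density. Then $U$ and $\nabla U$ are bounded. Apply Cauchy's estimates to $F(z,w)e^{-H(z)-\overline{H(w)}}$.

b) For $|e|=1$ put $u(\zeta)=\log|\kappa(x+\zeta e,x+\overline\zeta e)|$. The function $u(\zeta)+4\alpha(\operatorname{Im}\zeta)^2$ is subharmonic, and it is at most $L$ on the strip $0\le\operatorname{Im}\zeta\le R$. On the real axis it is nonpositive, and it is at most $-L+o(1)$ for real $|\zeta|\le|x|/2$ as $|x|\to\infty$. Comparison with the Poisson integral for the strip gives, uniformly in $e$ and in $0\le y\le R/2$,
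\[
u(iy)\le L\frac yR-L\Big(1-\frac yR\Big)-L\frac{y^2}{R^2}+o(1)=-L\Big(1-\frac yR\Big)^2+o(1).
\]
Every pair with $|z-w|\le R$ has the form $x\pm iye$ with such a $y$.
\end{proof}

Call a continuous $\psi$ a \emph{majorant} if $K(z,z)\lesssim e^{2\psi(z)}$ and the measure $d\nu=e^{2(\psi-\phi)}dv$ satisfies $\sup_z\nu(B(z,1))<\infty$. For instance, $\hp$ is a majorant under $(I_2)$. Given a majorant, put
\[
\kappa_A(z,w)=\ip{AK_w}{K_z}e^{-\psi(z)-\psi(w)},\qquad\text{so that}\quad|\kappa_A(z,w)|\lesssim|\ip{Ak_w}{k_z}| .
\]

\begin{proposition}\label{Crit}
Let $\psi$ be a majorant and let $A$ be in the norm closure of $\SL$. If $\kappa_A(z,w)\to0$ whenever $|z|\to\infty$ with $|z-w|$ bounded, then $A$ is compact on $F^2_\phi$. This happens in particular if $\psi\in C^2$ satisfies \eqref{psi} and $\beta(A)=0$.
\end{proposition}

\begin{proof}
We use the Fej\'er averaging familiar from the theory of band-dominated operators. The map $f\mapsto fe^{-\psi}$ embeds $F^2_\phi$ isometrically in $L^2(\nu)$. Extended by zero on the orthogonal complement, $A$ becomes the integral operator with kernel $\kappa_A$. Take $\theta\in C_c^\infty$ with $\theta(0)=1$ and nonnegative Fourier transform, and let $A_R$ have kernel $\theta((z-w)/R)\kappa_A(z,w)$.

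The operator $A_R$ is an average of conjugates of $A$ by unimodular characters, so $\|A_R\|\le\|A\|$. By Schur's test $A_R\to A$ in norm if $A\in\SL$, and hence also if $A$ is in the closure. The kernel of $A_R$ is bounded, is supported where $|z-w|\lesssim R$, and tends to zero at infinity. By Schur's test again, $A_R$ is a norm limit of Hilbert--Schmidt operators.

If \eqref{psi} holds and $\beta(A)=0$, then $\kappa_A(z,z)\to0$ by Lemma \ref{Prop} a). Now apply part b) to a multiple of $\kappa_A$, with $L$ arbitrarily large.
\end{proof}

For the rest of this section assume \eqref{low}. Put
\[
\|f\|_E^2=\int_E|f|^2e^{-2\phi}dv,\qquad \|f\|_{*a}^2=\int|f|^2e^{-2\phi+\frac c2|z-a|^2}dv,
\]
and let $d\lambda=K(z,z)e^{-2\phi}dv$. The next lemma and its consequences \eqref{loc}--\eqref{peak} need only that $\phi$ be continuous, and their constants depend on $\phi$ only through $c$.

\begin{lemma}\label{Ext}
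Let $f$ be holomorphic on $B(a,r)$ and let $b_1,\dots,b_\ell\in B(a,r/4)$. There is an entire $F$ with $F(b_i)=f(b_i)$ for all $i$ and
\[
\int|F|^2e^{-2\phi+\frac{3c}4|z-a|^2}dv\le C_{r,\ell}\|f\|^2_{B(a,r)} .
\]
If $b_1=\dots=b_\ell=a$, then also $\|F-f\|_{B(a,r/4)}\le C_r2^{-n\ell}\|f\|_{B(a,r)}$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(B(a,r))$ equal to $1$ on $B(a,r/2)$. Solve $\db u=f\db\chi$ by Theorem \ref{HOT} with $\Phi_0=c|z|^2$ and
\[
\Phi=2\phi-c|z-a|^2+2n\sum_i\log|z-b_i| .
\]
Since $e^{-\Phi}$ is not integrable near $b_i$, we have $u(b_i)=0$. So $F=\chi f-u$ has the first two properties. For the last, note that $|z-a|\ge r/2$ on the support of $\db\chi$.
\end{proof}

It follows that $K(z,z)>0$ and that, for holomorphic $f$,
\begin{equation}\label{loc}
|f(z)|\le C_r\sqrt{K(z,z)}\,\|f\|_{B(z,r)} .
\end{equation}
Consequently
\begin{equation}\label{gauss}
|\ip f{k_z}|\lesssim e^{-c|z-a|^2/8}\|f\|_{*a}.
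\end{equation}
Applying the lemma to $k_b$ gives entire functions $h_b$ with
\begin{equation}\label{peak}
\ip{h_b}{k_b}=1,\qquad \|(1+|\cdot-b|)h_b\|_{*a}\le C_R\quad\text{for }|a-b|\le R .
\end{equation}
Let $\Lambda$ be a complex line through $z$, and let $K^\Lambda$ be the kernel of the Fock space of $\phi|_\Lambda$. Then \eqref{loc} and Theorem \ref{HOT} b) give
\begin{equation}\label{slice}
K(z,z)\gtrsim e^{2\phi(z)},\qquad K(z,z)\gtrsim K^\Lambda(z,z).
\end{equation}

The following estimate is of the type proved by Delin \cite{Del}.

\begin{proposition}\label{Toep}
For some $\epsilon>0$ we have $\sup_a\|e^{\epsilon|\cdot-a|}k_a\|<\infty$. Hence $k_a\to0$ weakly as $|a|\to\infty$, and Toeplitz operators with bounded symbols belong to $\SL$.
\end{proposition}

\begin{proof}
Put $\tau=m\tanh(m^{-1}\sqrt{1+|z-a|^2})$ for $m\ge1$, and let $W=e^{\epsilon\tau}$. The first and second derivatives of $\tau$ are bounded uniformly in $m$. For small $\epsilon$, Theorem \ref{HOT} with $\Phi=2\phi+2\epsilon\tau$ gives $W^2k_a=g+u$, where $g\in F^2_\phi$ and $\|u/W\|\le C\epsilon\|Wk_a\|$. By \eqref{loc}, $|\ip g{k_a}|\lesssim\|g/W\|\lesssim\|Wk_a\|$. Therefore
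\[
\|Wk_a\|^2=\ip{g+u}{k_a}\le C\|Wk_a\|+C\epsilon\|Wk_a\|^2 .
\]
Fix $\epsilon$ small and let $m\to\infty$. The other assertions follow from the Cauchy--Schwarz inequality.
\end{proof}

All of our noncompact operators come from the next lemma.

\begin{lemma}\label{Sum}
Let $|z_j|\to\infty$, and let $f_j,g_j$ be entire with $\|f_j\|_{*z_j}+\|g_j\|_{*z_j}\lesssim1$. After passing to any sufficiently sparse subsequence, $A=\sum_jf_j\otimes g_j$ belongs to $\SL$ and $\|A\|_\Q\ge\limsup_j\|f_j\|\|g_j\|$. Moreover, as $|z|\to\infty$,
\[
\widetilde A(z)=\ip{f_j}{k_z}\ip{k_z}{g_j}+o(1),
\]
where $z_j$ is a point of the sequence nearest to $z$.
\end{lemma}

\begin{proof}
Arrange that $|z_{j+1}|\ge2|z_j|+1$. Both $\ip{f_i}{f_j}$ and $\ip{g_i}{g_j}$ are $O(e^{-c|z_i-z_j|^2/8})$. So $A$ is bounded, $g_j\to0$ weakly, and $Ag_j-\|g_j\|^2f_j\to0$ in norm. This gives the bound on $\|A\|_\Q$. The other claims follow by summing \eqref{gauss}.
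\end{proof}

In one variable, large curvature produces many localized functions. This is a local counterpart of the relation between $\dim F^2_\phi$ and the total mass of $\Delta\phi$; see \cite{BLY}.

\begin{lemma}\label{Many}
Let $n=1$, $m=\frac1{2\pi}\int_{B(a,1)}(\Delta\phi-4c)\,dv$ and $N=\lfloor m/2\rfloor$. If $m\ge m_0(c)$, there is an entire $g\not\equiv0$ such that $\|gp\|_{*a}\lesssim\|gp\|<\infty$ for all polynomials $p$ of degree less than $N$. Moreover $\lambda(B(a,64))\ge N/2$.
\end{lemma}

\begin{proof}
Take $a=0$ and put
\[
U(z)=\frac1{2\pi}\int_{B(0,1)}\log|z-w|\,(\Delta\phi(w)-4c)\,dv(w).
\]
The weight $\phi'=\phi-U$ is continuous and satisfies \eqref{low}. Primes will refer to this weight.

Let $g=\sum_b\xi_bh_b'$, where $b$ runs over the $N$th roots of unity and the $\xi_b$ are independent and uniform in the unit disc. For each $b$, the event $|\ip g{k'_b}'|<1/N$ has probability at most $N^{-2}$. We can therefore fix $g$ with $|\ip g{k_b'}'|\ge1/N$ for all $b$ and $\|g\|'_{*0}\lesssim N$.

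Normalize $p$ by $\max_b|p(b)|=1$, so that its coefficients have modulus at most $1$. Since $U\le m\log3$ on $B(0,2)$, \eqref{loc} for $\phi'$ gives $\|gp\|_{B(0,2)}\gtrsim3^{-m}/N$. For $|z|\ge64$,
\[
|p(z)|e^{-U(z)}\le N|z|^{m/2}(|z|/2)^{-m}\le N4^{-m}.
\]
Hence $\|gp\,1_{\{|z|\ge64\}}\|_{*0}\le CN^24^{-m}\le\|gp\|_{B(0,2)}$ when $m$ is large. This proves the first claim and shows that $\|gp\|^2\le2\|gp\|^2_{B(0,64)}$. Summing over an orthonormal basis of the space of functions $gp$ proves the second.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{S3}

If c) holds, then $\hp$ satisfies \eqref{two}, and d) follows from \eqref{same}. If d) holds, the two norms are equivalent by the closed graph theorem. Then $K(z,z)\lesssim e^{2\psi(z)}$, and $\int|f|^2e^{-2\psi}d\nu\lesssim\|f\|^2_{F^2_\psi}$ for $d\nu=e^{2(\psi-\phi)}dv$. By the description of Carleson measures in \cite{SV}, the last bound is equivalent to $\sup_z\nu(B(z,1))<\infty$. So $\psi$ is a majorant, and Proposition \ref{Crit} gives a). Clearly a) implies b).

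For the rest of this section assume b). We must prove $(I_2)$. Put $\|f\|_\flat^2=\int|\ip f{k_z}|^2dv(z)$. Lemma \ref{Sum} with $g_j=f_j$ shows that for entire $f_j$ and $|z_j|\to\infty$,
\begin{equation}\label{P}
\|f_j\|_{*z_j}\lesssim1\ \text{ and }\ \|f_j\|_\flat\to0\quad\Longrightarrow\quad\|f_j\|\to0 .
\end{equation}
We first deduce \eqref{mass}, and then that holomorphic functions cannot concentrate where $D$ is large. Finally we show that such concentration must occur if $(I_2)$ fails.

\begin{lemma}
We have $\sup_z\lambda(B(z,1))<\infty$, and \eqref{mass} holds.
\end{lemma}

\begin{proof}
Suppose $\lambda(B(z_j,1))\to\infty$, which forces $|z_j|\to\infty$. If $\|h_w-h_b\|\le\frac12$, then $|\ip{h_b}{k_w}|\ge\frac12$. Since $\int|\ip{h_b}{k_w}|^2d\lambda(w)=\|h_b\|^2\lesssim1$, the set of such $w$ has bounded $\lambda$-measure. So $X_j=\{h_w:w\in B(z_j,1)\}$ contains a $\frac12$-separated set whose cardinality tends to infinity.

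Let $\epsilon>0$. By \eqref{gauss} there is an $R$ independent of $j$ such that
\[
\|f\|_\flat^2\le\ip{Q_jf}f+\epsilon^2\quad(f\in X_j-X_j),\qquad Q_j=\int_{B(z_j,R)}k_z\otimes k_z\,dv .
\]
The positive operator $Q_j$ has trace $v(B(0,R))$, so the number of its eigenvalues above $\epsilon^2$ is bounded independently of $j$. Thus $X_j$ is covered by a bounded number of sets of $\flat$-diameter $O(\epsilon)$. The pigeonhole principle gives $f_j\in X_j-X_j$ with $\|f_j\|\ge\frac12$ and $\|f_j\|_\flat\to0$. This contradicts \eqref{P}.

Now apply Lemma \ref{Many} on each complex line that meets $B(a,1)$ and is parallel to a given coordinate axis. Use \eqref{slice}, integrate over these lines, and sum over the axes. The result is $\int_{B(a,1)}\Delta\phi\,dv\lesssim1+\lambda(B(a,65))$.
\end{proof}

In particular $\hp$ satisfies \eqref{psi}. The cutoff in the next proof is a variant of the device of Donnelly and Fefferman \cite{DF}.

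\begin{lemma}\label{UI}
Let $|z_j|\to\infty$, and let $f_j$ be holomorphic on $B(z_j,r)$ with $\|f_j\|_{B(z_j,r)}\lesssim1$. Then
\[
\lim_{T\to\infty}\ \sup_j\|f_j\|_{B(z_j,r/4)\cap\{D>T\}}=0 .
\]
\end{lemma}

\begin{proof}
By the last part of Lemma \ref{Ext}, we may assume that $f_j$ is entire and $\|f_j\|_{*z_j}\lesssim1$. If the claim fails, then along a subsequence $\|f_j\|_{\{D>T_j'\}}\ge\epsilon>0$ with $T_j'\to\infty$. By the pigeonhole principle there are $T_j\to\infty$ with $2T_j\le T_j'$ and
\[
\|f_j1_{\{T_j\le D\le2T_j\}}\|_{*z_j}\to0 .
\]
Put $\Phi=2\phi-\frac c2|z-z_j|^2+e^{-D/T_j}$. Since $dd^cD\le\alpha\omega_0$, for large $j$ its complex Hessian satisfies
\[
\mathcal H\ge cI+T_j^{-2}e^{-D/T_j}\,\partial D\otimes\overline{\partial D}.
\]
Let $0\le\chi\le1$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Then $|\db(\chi(D/T_j))|_{\mathcal H}\lesssim1_{\{T_j\le D\le2T_j\}}$. Theorem \ref{HOT} gives entire functions $F_j=\chi(D/T_j)f_j-u_j$ with $\|u_j\|_{*z_j}\to0$.

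We have $\|F_j\|_{*z_j}\lesssim1$ and $\liminf\|F_j\|\ge\epsilon$. Using \eqref{slice} where $D\le T_j$ and \eqref{gauss} elsewhere, we get
\[
\|F_j\|_\flat^2\lesssim\|u_j\|^2+T_j^{-1}\int D(z)e^{-c|z-z_j|^2/4}dv(z)\longrightarrow0 .
\]
This contradicts \eqref{P}.
\end{proof}

The last step is modelled on Nadel's multiplier ideals and on the semicontinuity theorems of \cite{DK,H}, although it does not use those theorems.

\begin{proof}[Proof that b) implies c)]
By Theorem \ref{HOT} b) and \eqref{mean}, for each $z$ there is a holomorphic $q$ with $q(z)=e^{\hp(z)}$ and $|q|\lesssim e^{\hp}$ on $B(z,2)$. By Lemma \ref{Prop} a), $|q|\approx e^{\hp}$ on $B(z,r_0)$ for some $r_0$ independent of $z$. Put $\Omega=B(0,r_0)$.

Suppose $(I_2)$ fails. Choose $|z_j|\to\infty$ with $\int_{B(z_j,r_0/2)}e^{2D}dv\to\infty$, and choose $q_j$ holomorphic on $\Omega$ with $|q_j|\approx e^{\hp(z_j+\cdot)}$. For $V\subset\Omega$ put
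\[
\|f\|_{j,V}^2=\int_V|fq_j|^2e^{-2\phi(z_j+\cdot)}dv\approx\int_V|f|^2e^{2D(z_j+\cdot)}dv .
\]
Lemmas \ref{Ext} and \ref{UI} transfer to these norms through multiplication by $q_j$.

All limits in $j$ are now taken along a fixed nonprincipal ultrafilter, and assertions about $j$ are meant for $j$ in some member of it. Call holomorphic functions $f_j$ on an open set $V$ an \emph{admissible} sequence if $\lim\|f_j\|_{j,V}<\infty$. Since $D\ge0$, such a sequence has a locally uniform limit. Lemma \ref{UI} gives the following property.
\begin{itemize}
\item[$(*)$] If $(f_j)$ is admissible near $a$ and its limit is $0$, then $\|f_j\|_{j,V}\to0$ for some neighborhood $V$ of $a$.
\end{itemize}

\emph{The set where integrability fails.}
Let $J_a$ be the ideal of germs at $a$ of limits of admissible sequences, and let $Z=\{a\in\Omega:1\notin J_a\}$. Then $a\notin Z$ exactly when the constant sequence $1$ is admissible near $a$. So $Z\ne\emptyset$, by the choice of $z_j$ and compactness.

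If $a\notin Z$, Lemma \ref{Ext} gives a sequence that is admissible on all of $\Omega$ and equals $1$ at $a$. Hence $Z$ is the common zero set of the limits of the sequences admissible on $\Omega$, and so it is analytic. Also $Z\ne\Omega$, because $h_{z_j}(z_j+\cdot)/q_j$ has a nonzero limit by \eqref{loc} and $(*)$.

Near a regular point of $Z$, choose holomorphic coordinates $(x,t)\in\C^k\times\C^{n-k}$ in which $Z=\{x=0\}$. Here $1\le k\le n$. By the Nullstellensatz there is an $N$ with $x_1^N,\dots,x_k^N\in J_{(0,t)}$ for all small $t$. Let $\mathcal P$ be the span of the monomials $x^\gamma$ with all $\gamma_i<N$, and put $\ell=\dim\mathcal P=N^k$. For a germ $F$, let $\pi F(t)\in\mathcal P$ be the corresponding part of the Taylor series of $F(\cdot,t)$.

Among the small $t$, choose one that maximizes the dimension of the space $\{\pi F(t):F\in J_{(0,t)}\}$. Translate it to $0$ and write $a=(0,0)$. Choose $E_1,\dots,E_d\in J_a$ such that the $\pi E_s(0)$ form a basis of this space. By maximality, every $F\in J_a$ satisfies $\pi F(t)=\sum_s\rho_s(t)\pi E_s(t)$ for $t$ near $0$, and the $\rho_s$ are holomorphic by Cramer's rule. Consequently, if $F\in J_a$ and $\pi F(0)=0$, then near $a$
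\begin{equation}\label{dec}
F=\sum_ig_ix_i^N+\sum_s\rho_s(t)E_s,\qquad \rho_s(0)=0,
\end{equation}
with holomorphic $g_i$.

\emph{An extremal problem.}
Take sequences $e_{i,j}\to x_i^N$ and $E_{s,j}\to E_s$ that are admissible near $a$. For each $j$ we have $\|1\|_{j,\Omega}<\infty$. By Sard's theorem we may therefore subtract very small constants from the $e_{i,j}$, without affecting admissibility or limits, so that $0$ is a regular value of $x\mapsto(e_{i,j}(x,0))_{i\le k}$. By Rouch\'e's theorem this map has exactly $\ell$ zeros in a fixed small polydisc $\Pi$, and they tend to $0$. Let $S_j$ be this set of zeros, regarded as a subset of $\{t=0\}$.

Take the holomorphic function of least norm $\|\cdot\|_{j,\Omega}$ among those equal to $1$ on $S_j$, and divide it by its norm. This gives $F_j$ with $\|F_j\|_{j,\Omega}=1$ and with a constant value $c_j>0$ on $S_j$. Its limit $F$ lies in $J_a$, so $c_j\to F(a)=0$.

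We claim that $\pi F(0)=0$. The maps
\[
H^\infty(\Pi)^k\oplus\mathcal P\to H^\infty(\Pi),\qquad (u,p)\mapsto\sum_iu_i\,e_{i,j}(\cdot,0)+p,
\]
converge in norm to a surjection. Hence they are surjective, with uniform bounds for preimages. It follows that restriction $\mathcal P\to\C^{S_j}$ is onto, and so it is bijective. In a representation of $F_j(\cdot,0)$ we must then have $p=c_j$. Thus $F_j(\cdot,0)=\sum_iu_{i,j}e_{i,j}(\cdot,0)+c_j$ with uniformly bounded $u_{i,j}$. Passing to the limit proves the claim.

Now use \eqref{dec} to define
\[
f_j=F_j-\sum_ig_ie_{i,j}-\sum_s\rho_s(t)E_{s,j}.
\]
This sequence is admissible near $a$, has limit $0$, and equals $c_j$ on $S_j$. By $(*)$, its norms on a small ball about $a$ tend to $0$. Since $\ell$ is fixed, Lemma \ref{Ext} gives holomorphic functions on $\Omega$ that equal $c_j$ on $S_j$ and whose norms $\|\cdot\|_{j,\Omega}$ tend to $0$. This contradicts the minimality of $F_j$.
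\end{proof}

\section{Proof of Theorem \ref{Plane}}\label{S4}

\begin{proof}[Proof of a)]
Assume \eqref{mass}. We show that $\lambda(B(a,1))$ is bounded. Take $a=0$, and write $\phi=U+\operatorname{Re}H$ on $B(0,4)$, where $H$ is holomorphic and $U$ is the logarithmic potential of $\frac1{2\pi}1_{B(0,4)}\Delta\phi\,dv$. Let $m$ be the mass of this measure and put $\phi'=U+\log(1+|z|^2)$. Since $U\le m\log(|z|+4)$, the space $F^2_{\phi'}$ consists of polynomials and has dimension at most $m+2$.

For $|b|<1$, cut off $k_be^{-H}$ between the radii $2$ and $3$. Correct it by Theorem \ref{HOT} with $\Phi_0=\log(1+|z|^2)$ and $\Phi_1=2U+2\log|z-b|$. This gives an element of $F^2_{\phi'}$ of bounded norm with the same value at $b$. So $K(b,b)e^{-2\phi(b)}\lesssim K'(b,b)e^{-2\phi'(b)}$, and integration gives $\lambda(B(0,1))\lesssim m+2$. Thus $\psi=\frac12\log K(z,z)$ is a majorant. For it $\kappa_A(z,w)=\ip{Ak_w}{k_z}$, and Proposition \ref{Crit} proves sufficiency.

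Suppose now that \eqref{mass} fails. Then Lemma \ref{Many} applies at points $|z_j|\to\infty$ with $N=N_j\to\infty$. Let $gp_1,\dots,gp_N$ be an orthonormal basis of the space in that lemma, and put $\mathbf p=(p_1,\dots,p_N)$. For $f=\sum\xi_igp_i$ we have
\[
|\ip f{k_z}|\le|\xi\cdot\mathbf p(z)|/|\mathbf p(z)| .
\]
The points $[\mathbf p(z)]$ lie on a curve of degree $N-1$ in $\mathbb P^{N-1}$, whose Fubini--Study area is $O(N)$. By Lelong's inequality in an affine chart, a ball of small radius $\epsilon$ centered on the curve contains a part of it of area $\gtrsim\epsilon^2$, with a constant independent of $N$. So the curve has an $\epsilon$-net of $O(N\epsilon^{-2})$ points.

For a fixed unit vector $y\in\C^N$ and a uniformly random unit vector $\xi$, the probability that $|\xi\cdot y|>\epsilon$ is $(1-\epsilon^2)^{N-1}$. For large $N$, some $\xi$ avoids these events at all points of the net. We obtain unit vectors $f_j$ with $\|f_j\|_{*z_j}\lesssim1$ and $\sup_z|\ip{f_j}{k_z}|\to0$. Lemma \ref{Sum} gives a positive noncompact $A\in\SL$ with $\widetilde A\to0$. Since $\|Ak_z\|^2\le\|A\|\widetilde A(z)$, this operator satisfies \eqref{tube}.
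\end{proof}

\begin{proof}[Proof of b)]
We use Jensen's inequality as in Brezis and Merle \cite{BM}. If $\mu\ge0$ has mass $0<m\le m_1<1$, then
\begin{equation}\label{BMi}
\exp\Big(2\int\log^+\frac1{|z-w|}\,d\mu(w)\Big)\le\frac1m\int\max\{1,|z-w|^{-2m_1}\}\,d\mu(w).
\end{equation}
The right side has integral at most $C(m_1)$ over each unit disc.

Assume \eqref{flux}, which implies \eqref{mass}. For $z\in B(a,r/2)$ we have
\[
D(z)\le C+\frac1{2\pi}\int_{B(a,r)}\log^+\frac1{|z-w|}\,\Delta\phi(w)\,dv(w).
\]
So \eqref{BMi} gives $(I_2)$, and $(I_2)$ gives the Berezin criterion by Theorem \ref{Main}.

It remains to disprove the criterion when \eqref{flux} fails. By a) we may assume \eqref{mass}. Choose $z_j$ and $r_j\to0$ such that the measures $\mu_j=\frac1{2\pi}\Delta\phi(z_j+\cdot)\,dv$ satisfy $\liminf\mu_j(B(0,r_j))\ge1$. Then $|z_j|\to\infty$, and we may assume that $\mu_j\to\mu$ vaguely. Fix $r\le\frac14$ with $\mu(\{0<|z|\le2r\})<\frac12$. On $B(0,2r)$ write $\phi(z_j+\cdot)=U_j+\operatorname{Re}H_j$, where $U_j$ is the logarithmic potential of $\mu_j|_{B(0,2r)}$.

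On $B(0,r)$ we have $U_j(z)\le\mu_j(B(0,r_j))\log(|z|+r_j)$ for large $j$. By Fatou's lemma,
\[
M_j^2:=\int_{B(0,r/2)}e^{-2U_j}dv\longrightarrow\infty .
\]
On the other hand, $\int_{\rho\le|z|\le r}e^{-2U_j}dv$ is bounded for each $\rho>0$. Indeed, the part of $\mu_j$ in $B(0,\rho/2)$ has bounded potential on this annulus, and \eqref{BMi} applies to the rest with $m_1=\frac12$.

Take $\chi\in C_c^\infty(B(0,r))$ equal to $1$ on $B(0,r/2)$. Theorem \ref{HOT} with $\Phi=2\phi-\frac c2|z-z_j|^2$ gives entire functions
\[
f_j=M_j^{-1}\big((\chi e^{H_j})(\cdot-z_j)-u_j\big),\qquad\|u_j\|_{*z_j}\lesssim1 .
\]
Then $\|f_j\|\to1$, $\|f_j\|_{*z_j}\lesssim1$, and $\|f_j\|_{\{|z-z_j|\ge\rho\}}\to0$ for each $\rho>0$. By \eqref{loc}, $\ip{f_j}{k_z}\to0$ uniformly for $|z-z_j|\ge2\rho$.

Put $g_j=(\cdot-z_j)h_{z_j+1}$. By \eqref{peak}, $1\le\|g_j\|\le\|g_j\|_{*z_j}\lesssim1$ and $|\ip{g_j}{k_z}|\lesssim\min\{1,|z-z_j|\}$. Hence $\sup_z|\ip{f_j}{k_z}\ip{k_z}{g_j}|\to0$. Lemma \ref{Sum} gives a noncompact $A\in\SL$ with $\widetilde A\to0$.
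\end{proof}

\section{Proof of Proposition \ref{Theta}}\label{S5}

The last proof used a function $g_j$ that vanishes where $f_j$ concentrates. In higher dimensions the concentration can take place on a connected hypersurface so dense that no such function is available.

Take a smooth ample divisor in an abelian variety $\C^n/\Gamma$. Its preimage $Y\subset\C^n$ is connected, by the Lefschetz hyperplane theorem for $\pi_1$. Let $\Theta$ be its canonical theta function, which vanishes simply on $Y$ and nowhere else \cite{Mu}. After a linear change of coordinates, $s=|\Theta|^2e^{-2|z|^2}$ is $\Gamma$-periodic. Put $\epsilon(z)=(1+|z|^2)^{-1/2}$ and
\[
\phi=\tfrac74|z|^2+\tfrac34\log(s+\epsilon^2),\qquad\psi=\tfrac74|z|^2+\tfrac12\log(s+\epsilon).
\]
Since $2|z|^2+\log\epsilon^2$ is plurisubharmonic, so is
\[
\phi-\tfrac14|z|^2=\tfrac34\log\big(|\Theta|^2+\epsilon^2e^{2|z|^2}\big).
\]
Thus \eqref{low} holds.

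For $\gamma\in\Gamma$, the weighted translation $f\mapsto f(z+\gamma)e^{-\frac74(2z\cdot\overline\gamma+|\gamma|^2)}$ translates $|f|e^{-\frac74|z|^2}$. Also $\epsilon(z+\gamma)/\epsilon(\gamma)\to1$ locally uniformly as $|\gamma|\to\infty$. Local estimates thus reduce to a fixed compact set and a constant $\epsilon\in(0,1]$.

Near $Y$ use coordinates $(x,t)$ with $x=\Theta$. There $e^{-2\phi}\approx(|x|^2+\epsilon^2)^{-3/2}$, and the integral of this function over a small disc in $x$ is comparable to $1/\epsilon$. Since $\log s$ is periodic and locally integrable, $\hp\ge\frac74|z|^2-C$. So $(I_2)$ fails.

The sub-mean value inequality gives $|f(0,t)|^2\lesssim\epsilon\|f\|^2$ and $|\partial_xf|\lesssim\|f\|$. Hence $K(z,z)\lesssim e^{2\psi(z)}$. The function $e^{2(\psi-\phi)}\approx(|x|^2+\epsilon)(|x|^2+\epsilon^2)^{-3/2}$ has bounded local integrals. So $\psi$ is a majorant.

Let $A$ be in the closure of $\SL$ with $\widetilde A\to0$. Take $\gamma_j\in\Gamma$ tending to infinity, and let $F_j(z,w)$ be the weighted translate of $\ip{AK_w}{K_z}$ by $\gamma_j$ in both variables. Put $\eta_j=\epsilon(\gamma_j)^{1/2}$ and $W_j=e^{\frac74|z|^2}(s+\eta_j^2)^{1/2}$. On each compact set, for large $j$,
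\[
|F_j(z,w)|\le CW_j(z)W_j(w),\qquad F_j(z,z)=o(W_j(z)^2),
\]
with $C$ independent of the set. By Proposition \ref{Crit} it suffices to show that, along a subsequence,
\begin{equation}\label{goal}
F_j(z,w)=o\big(W_j(z)W_j(w)\big)\quad\text{locally uniformly.}
\end{equation}

Every limit of $F_j$ is holomorphic in $(z,\overline w)$ and vanishes on the diagonal, so $F_j\to0$. Along a subsequence we have locally uniform limits
\begin{gather*}
F_j/\eta_j\to F^1\ \text{on }Y\times\C^n,\qquad F_j/\eta_j\to F^2\ \text{on }\C^n\times Y,\\
F_j/\eta_j^2\to F^3\ \text{on }Y\times Y .
\end{gather*}
Near a point of $Y\times Y$ write $z=(x,t)$ and $w=(x',t')$. Separating the terms of the Taylor series that are free of $x$ or of $\overline{x'}$ gives
\begin{equation}\label{exp}
F_j=x\overline{x'}G_j^0+\eta_j\overline{x'}G_j^1+\eta_jxG_j^2+\eta_j^2G_j^3 .
\end{equation}
By Cauchy's estimates, $G^0_j\to0$ and
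\[
G^1_j\to G^1:=F^1/\overline{\Theta(w)},\qquad G^2_j\to G^2:=F^2/\Theta(z),\qquad G_j^3\to F^3,
\]
where the quotients are holomorphic in $(z,\overline w)$. Put $z=w=(\eta_j\xi,t)$ in \eqref{exp} and divide by $\eta_j^2$. In the limit, $\overline\xi G^1+\xi G^2+F^3=0$ on the diagonal of $Y\times Y$, for every $\xi\in\C$. So $G^1$, $G^2$ and $F^3$ vanish on that diagonal. As $Y$ is connected, they vanish on $Y\times Y$.

For $y\in Y$, the function $g=\overline{F^1(y,\cdot)}/\Theta^2$ is therefore entire, and
\[
\log|g(w)|\le C_y-\tfrac14|w|^2-\log s(w).
\]
Averaging over unit balls shows that $g\to0$ at infinity. Hence $F^1=0$, and likewise $F^2=0$. Now \eqref{exp} gives \eqref{goal} near $Y\times Y$. Near a point with $z\in Y$ and $w\notin Y$ we have $F_j=F_j|_{x=0}+o(|x|)=o(\eta_j+|x|)$, and the symmetric case is the same. Elsewhere \eqref{goal} just says that $F_j\to0$. \qed

\section{Essential norm estimates}\label{S6}

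\begin{proof}[Proof of Theorem \ref{Ess}]
The function $\psi=\hp$ is a majorant satisfying \eqref{psi}. So statement a) of Theorem \ref{Main} follows from Proposition \ref{Crit}. By \eqref{same} we may use the norm of $F^p_\psi$, and \eqref{mean} gives $\|fe^{-\psi}\|_{L^p(\nu)}\lesssim\|f\|_{F^p_\psi}$. Formula \eqref{int} reads
\[
(Af)(z)e^{-\psi(z)}=\int\kappa_A(z,w)f(w)e^{-\psi(w)}d\nu(w).
\]
Schur's test from $L^p(\nu)$ to $L^p(dv)$ gives $\|A\|\lesssim1$ on $F^p_\phi$. We may thus assume that $\sigma$ is small.

By Lemma \ref{Prop} a), $\kappa_A(z,z)$ has bounded Lipschitz constant, so
\[
\limsup_{|z|\to\infty}|\kappa_A(z,z)|\lesssim\sigma^{1/(2n+1)}.
\]
Apply Lemma \ref{Prop} b) to a fixed multiple of $\kappa_A$, with $L=\frac1{2n+2}\log\frac1\sigma$ and $R=\frac12\sqrt{L/\alpha}$. For $\rho$ large we get $|\kappa_A(z,w)|\lesssim e^{-L/4}$ whenever $|w|>\rho$ and $|z-w|\le R$. The part of the integral over $|w|\le\rho$ defines a compact operator on $F^p_\phi$, by Montel's theorem. Schur's test for the remaining part gives
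\[
\|A\|_\Q\lesssim R^{2n}e^{-L/4}+R^{-\delta}\lesssim L^{-\delta/2},
\]
which is \eqref{rate}.

For sharpness assume \eqref{low} and $p=2$. By \eqref{gauss} there is a $2$-separated lattice $\Gamma$ with $\sum_{b'\in\Gamma\setminus\{b\}}|\ip{h_{b'}}{k_b}|\le\frac12$ for all $b\in\Gamma$. For a ball $B$ of large radius $R$, put $f_B=\sum_{b\in\Gamma\cap B}h_b$. Then $|\ip{f_B}{k_b}|\ge\frac12$ on $\Gamma\cap B$. By \eqref{loc} and \eqref{gauss},
\[
\|f_B\|^2\gtrsim R^{2n},\qquad|\ip{f_B}{k_z}|\lesssim e^{-c'\dist(z,B)^2}.
\]
Let $B_j,B_j'$ be balls of radius $R$ with centers $4R$ apart, and let these pairs tend to infinity very sparsely. By Lemma \ref{Sum}, $A=\sum_jf_{B_j}\otimes f_{B_j'}$ is bounded and $\|A\|_\Q\gtrsim R^{2n}$.

The sum $\dist(z,B_j)+\dist(w,B_j')$ is at least $|z-w|-6R$, and it is at least $2R$ when $z=w$. Hence $[A]_\delta\lesssim R^{2n+\delta}$ and $|\widetilde A|\lesssim e^{-c''R^2}$. Divide $A$ by $CR^{2n+\delta}$ and take $R=C\sqrt{\log(1/\sigma)}$ with $C$ large. The resulting operator satisfies the hypotheses and has essential norm $\gtrsim(\log(1/\sigma))^{-\delta/2}$.
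\end{proof}

\section{Open problems}\label{S7}

For $n\ge2$ we have characterized the weights only for the averaged criterion $\beta(A)=0$. For the pointwise criterion, $(I_2)$ is sufficient but not necessary. Section \ref{S5} suggests that an exact description would involve uniqueness sets as well as local integrability. We also do not know the analogue of Theorem \ref{Plane} a) for $n\ge2$.

Our converse statements concern $p=2$, and the operators that prove them are sums of rank one operators. It remains to find the exact condition when $p\ne2$, and the exact condition when $\SL$ is replaced by the algebra generated by Toeplitz operators with bounded symbols.

\end{document}
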